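\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SKL}{SKL}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Efficient Estimation in Smoothing Spline\\ Semiparametric Density Models}
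\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semiparametric density model describes a log density by a Euclidean parameter $\theta$ and a function $h$ in a reproducing kernel Hilbert space. Shi, Yu, Liu and Wang obtained the joint rate $n^{-r/(2r+2)}$ for penalized likelihood, where $r>1$ is the growth exponent of the eigenvalues of the penalty. We construct a recursively bias-corrected estimator that is $\sqrt n$-consistent, asymptotically normal and efficient for $\theta$, and that satisfies their joint bound for every choice of the smoothing parameter. It applies to bounded kernels when the log density depends on $h$ pointwise, as in additive, mixture and transformation models. No condition on the eigenvalues or on the smoothness of the least favorable direction is needed. We also show that neither the correction nor the pointwise structure can be omitted. In linear models the worst-case exponent of penalized likelihood for $\theta$ is exactly $r/(2r+1)$, even with oracle tuning. Without the pointwise structure, no estimator can in general improve on the exponent $r/(2r+2)$.
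\end{abstract}

\section{Introduction}

A density often has one part that is known up to a few interpretable parameters and another part that is only known to be smooth. Examples include mixtures of a parametric and a nonparametric density (Olkin and Spiegelman 1987), exponential families with an unknown carrier (Efron and Tibshirani 1996, Yang 2009), and two-sample transformation models (Potgieter and Lombard 2012). Shi, Yu, Liu and Wang (2019), henceforth SYLW, placed these in one framework. There are $m$ independent groups, and $X_{l1},\ldots,X_{ln_l}$ are iid with density
\begin{equation}\label{model}
f_l(x;\theta,h)=\frac{\exp\{\eta_l(x;\theta,h)\}}{\int_{\X_l}\exp\{\eta_l(\cdot\,;\theta,h)\}\,d\nu_l},\qquad l=1,\ldots,m.
\end{equation}
The functions $\eta_l$ are known. The unknowns are $\theta\in\R^p$ and an element $h$ of a reproducing kernel Hilbert space (RKHS) $\CH$.

SYLW minimize the averaged negative log likelihood plus a quadratic penalty $\lambda J(h)/2$. Suppose that the eigenvalues of $J$ with respect to the information form $V$ grow like $j^r$, $r>1$. Their main result (Theorems 2 and 5; we use the numbering of the 2019 preprint) is that the minimizer satisfies
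\begin{equation}\label{old}
V(\hat\theta^{\PL}-\theta_0,\hat h^{\PL}-h_0)+\lambda J(\hat h^{\PL}-h_0)=O_p(n^{-1}\lambda^{-1/r}+\lambda)
\end{equation}
as $\lambda\to0$ and $n\lambda^{1/r}\to\infty$. As in Gu and Qiu (1993), the estimator is assumed to lie in a suitable neighborhood of the truth. The resulting rate for $\theta$ is at best $n^{-r/(2r+2)}$. SYLW assume that the efficient information for $\theta$ is positive, so one would hope for the rate $n^{-1/2}$ and the optimal variance. Positive information alone does not guarantee this (Ritov and Bickel 1990).

Efficiency results for penalized estimators usually require the least favorable direction to be smooth; see Mammen and van de Geer (1997) and Shen (1997). Rice (1986) showed that the smoothing bias can otherwise dominate. For partially linear regression, Cheng and Shang (2015) reduced the requirement to a source condition of order greater than $1/r$. They also assume uniformly bounded eigenfunctions, and their rate conditions require $r>3$ at the optimal $\lambda$. The result closest in spirit to ours is that of Hirshberg and Wager (2021). They estimate linear functionals of a regression function in a Donsker class efficiently, with no smoothness of the Riesz representer. Gu, Yin, Cai and Fan (2026) develop related balancing estimators for general learners. In those problems the residual is linear in the unknown function. In model \eqref{model} the density is nonlinear in $h$, and the bias of a one-step estimator contains a term like $\int\psi\,(\hat h-h_0)^2$. The influence function $\psi$ is only square integrable, so the $L^2$ error of $\hat h$ does not control this term.

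We show that the information bound is nevertheless attained when $\eta_l$ depends on $h$ pointwise, in the sense of Assumption \ref{A2} below. Our estimator satisfies
\[
\sqrt n(\hat\theta-\theta_0)\to N(0,\Omega^{-1}),\qquad
V(\hat\theta-\theta_0,\hat h-h_0)+\lambda J(\hat h-h_0)=O_p\Big(\frac{1+d(\lambda)}{n}+\lambda\Big).
\]
Here $\Omega$ is the efficient information and $d(\lambda)$ is the effective dimension, which is $O(\lambda^{-1/r})$ in the setting of \eqref{old}. The statement holds for every sequence $\lambda=\lambda_n>0$. We impose no condition on eigenvalues, eigenfunctions or the least favorable direction, and we assume neither convexity nor that an estimator lies near the truth. Every linear functional of $(\theta,h)$ with a finite information bound is estimated efficiently as well.

We have thus changed the estimator of SYLW and added a structural condition. Both steps are needed. In linear additive models we improve the rate of $\hat\theta^{\PL}$ to $n^{-r/(2r+1)}$, and we show that no choice of $\lambda$ gives a better exponent in general. We also construct a model satisfying the numbered model assumptions of SYLW in which no estimator of $\theta$ converges faster than $n^{-r/(2r+2)}$.

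Several ingredients are borrowed. One-step estimation with sample splitting goes back at least to Schick (1986), and Luedtke and Chung (2024) treat Hilbert-valued parameters. Mou, Wainwright and Bartlett (2022) fit a nuisance function in a norm weighted according to the target. Koltchinskii and Li (2023) combine sample splitting with Taylor expansion to remove higher-order bias. The new step here is a recursion. The weighted fit and the remaining bias are both computed from linear functionals of $(\theta,h)$, and these are estimated by the same procedure on a third of the data. The risk then satisfies a contraction inequality.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:est} gives the assumptions and the estimator. Section \ref{sec:theory} proves the main results. Section \ref{sec:sharp} contains the results on penalized likelihood and the lower bounds. The remaining proofs are in the Appendix.

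\section{Some notations}\label{sec:notation}

Each $\nu_l$ is a probability measure with separable $L^2$ space; a fixed carrier density can be absorbed into it. Let $n=\sum_ln_l$, and suppose that $n_l/n\to\pi_l>0$ for given design proportions $\pi_l$. On the disjoint union $\X$ of the $\X_l$, put $\nu=\sum_l\pi_l\nu_l$. Write $\tau=(\theta,h)\in\Q=\R^p\times\CH$. Let $\eta(\tau)$ and $f_\tau$ be the functions on $\X$ that equal $\eta_l$ and $f_l$ on $\X_l$, and put $P_\tau\psi=\int\psi f_\tau\,d\nu$. We denote by $\mu_\tau s$ the function whose value on $\X_l$ is the mean of $s$ under $f_l$.

All Hilbert spaces are real and separable, and their norms are written $\norm{\cdot}$. For a Hilbert space $\CK$, the norm of $L^2(\nu;\CK)$ is $\norm{\cdot}_2$. The Hilbert--Schmidt operators from $L^2(\nu)$ to $\CK$ are exactly the maps $s\mapsto\int\psi s\,d\nu$ with kernel $\psi\in L^2(\nu;\CK)$, and their Hilbert--Schmidt norm is $\norm{\psi}_2$. The symbols $D_\theta$ and $D_h$ denote partial derivatives, and $D\eta(\tau)(\zeta,g)=D_\theta\eta(\tau)\zeta+D_h\eta(\tau)g$. Positive constants $c,C$ may change from line to line, and $a\sim b$ means $ca\le b\le Ca$.

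For a subsample $I$, let $|I|\ge1$ be the smallest number of observations that it takes from a group. Let $\PP_I\psi$ be the sum over $l$ of $\pi_l$ times the average of $\psi$ over the members of $I$ in group $l$. By independence,
\begin{equation}\label{var}
\E_\tau\norm{(\PP_I-P_\tau)\psi}^2\le|I|^{-1}P_\tau\norm{\psi}^2 .
\end{equation}

\section{Bias-corrected estimation}\label{sec:est}

\subsection{Norm and assumptions}

The parameter set is $\N=\Theta\times\CB\subset\Q$, and $\eta$ is defined on an open set containing it. The set $\N$ may be a small neighborhood or all of $\Q$. We fix a second inner product norm $\norm{g}_0\le C\norm{g}$ on $\CH$, typically an $L^2$ norm, and put $\norm{(\zeta,g)}_0^2=\norm{\zeta}^2+\norm{g}_0^2$. The completions in these norms are $\bar\CH$ and $\bar\Q$. The information form and the efficient information matrix are given by
\[
V_\tau(u)=P_\tau\{D\eta(\tau)u-\mu_\tau D\eta(\tau)u\}^2,\qquad
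\zeta^T\Omega\zeta=\inf_{g\in\CH}V_{\tau_0}(\zeta,g).
\]

\begin{assumption}\label{A1}
The sets $\Theta$ and $\CB$ are closed and convex, and $\tau\mapsto P_\tau$ is one-to-one on $\N$.
\end{assumption}

\begin{assumption}\label{A2}
For each $(x,\theta)$, $\eta(x;\theta,h)$ is twice continuously Fr\'echet differentiable in $h$. There are operators $\Lambda_{x,\theta}$ from $\CH$ to a Hilbert space, measurable in $x$ and continuous in $\theta$ in the Hilbert--Schmidt norm, with the following property. On each bounded subset of $\N$, uniformly in $x\in\X$ and $g,g'\in\CH$,
\begin{gather}
|\eta(x;\tau)|\le C,\qquad \norm{\Lambda_{x,\theta}}_{\HS}\le C,\qquad \int\norm{\Lambda_{x,\theta}g}^2d\nu(x)\le C\norm{g}_0^2,\label{bdd}\\
|D_h\eta(x;\tau)g|\le C\norm{\Lambda_{x,\theta}g},\qquad
|D^2_{hh}\eta(x;\tau)gg'|\le C\norm{\Lambda_{x,\theta}g}\,\norm{\Lambda_{x,\theta}g'}.\label{pointwise}
\end{gather}
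\end{assumption}

\begin{assumption}\label{A3}
The map $\theta\mapsto\eta(\theta,h)\in L^2(\nu)$ is differentiable, and $D_\theta\eta(\tau)$ is continuous in $\tau$. For fixed $h$, the operator $D_h\eta(\theta,h):\bar\CH\to L^2(\nu)$ and its adjoint are strongly continuous in $\theta$.
\end{assumption}

Call a point of $\N$ \emph{regular} if, for some $c>0$, $V_\tau(u)\ge c\norm{u}_0^2$ for all $u\in\Q$ and all $\tau\in\N$ near that point.

\begin{assumption}\label{A4}
The true parameter $\tau_0$ is regular, and $\theta_0$ is interior to $\Theta$.
\end{assumption}

\begin{assumption}\label{A5}
The penalty $J$ is a nonnegative quadratic form with $\norm{g}_0^2+J(g)\sim\norm{g}^2$.
\end{assumption}

\begin{remark}
Assumptions \ref{A4} and \ref{A5} correspond to Assumptions 1, 2 and 4 of SYLW, and the bound on $\eta$ plays the role of their Assumption 6. Assumption \ref{A3} asks for one derivative in $\theta$ where they ask for three. The added structure is \eqref{pointwise}. It holds if $\eta=F(x,\theta,\Lambda_{x,\theta}h)$ and $F$ has two bounded continuous derivatives in its last argument. When $\Lambda_{x,\theta}$ evaluates $h$ at a point, the bound on $\norm{\Lambda_{x,\theta}}_{\HS}$ holds for any bounded reproducing kernel.
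\end{remark}

A \emph{target} is a Hilbert--Schmidt operator $\Phi$ from $\bar\Q$ to a Hilbert space $\CK$. We write $\norm{\Phi}_*$ for its Hilbert--Schmidt norm. Every $\norm{\cdot}_0$-continuous linear functional is a target, and so is $\Phi_\theta(\zeta,g)=\zeta$. An operator on $\bar\CH$ is regarded as an operator on $\bar\Q$ that ignores $\zeta$.

\begin{lemma}\label{lem1}
Under Assumptions \ref{A1} to \ref{A4}, the following hold.
\begin{enumerate}
\item[(i)] The inclusion $\CH\to\bar\CH$ is Hilbert--Schmidt. We may therefore replace $\Lambda_{x,\theta}g$ by the pair $(\Lambda_{x,\theta}g,g)$, with second entry in $\bar\CH$, and we do so from now on. Then $\norm{\Lambda_{x,\theta}g}\ge\norm{g}_0$, and \eqref{pointwise} holds with $f$ in place of $\eta$.
\item[(ii)] The derivative $D_\theta f_\tau$ exists in $L^2(\nu)$ and is continuous in $\tau$. On bounded subsets of $\N$, the operators $A_\tau=Df_\tau:\bar\Q\to L^2(\nu)$ are uniformly bounded, and
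\begin{equation}\label{lip}
\norm{(D_hf_{\theta,h}-D_hf_{\theta,h'})g}_2\le C\norm{h-h'}\,\norm{g}_0 .
\end{equation}
\item[(iii)] For regular $\tau$, put $\CI_\tau=A_\tau^*f_\tau^{-1}A_\tau$, and let $\psi_{\Phi,\tau}$ be the kernel of $\Phi\CI_\tau^{-1}A_\tau^*f_\tau^{-1}$. Then $\tau\mapsto\psi_{\Phi,\tau}$ is continuous in $L^2(\nu;\CK)$, and
\begin{equation}\label{riesz}
\int\psi_{\Phi,\tau}\,A_\tau u\,d\nu=\Phi u,\qquad \mu_\tau\psi_{\Phi,\tau}=0,\qquad\norm{\psi_{\Phi,\tau}}_2\le C\norm{\Phi}_*,
\end{equation}
with $C$ locally uniform in $\tau$. The covariance of $\psi_{\Phi_\theta,\tau_0}$ under $P_{\tau_0}$ is $\Omega^{-1}$.
\end{enumerate}
\end{lemma}

The function $\psi_{\Phi,\tau}$ is the efficient influence function of $\Phi\tau$. When $\tau_0$ is interior to $\N$, the covariance of $\psi_{\Phi,\tau_0}$ is the semiparametric information bound (Bickel et al.\ 1993).

\subsection{Additive, mixture and transformation models}\label{sec:ex}

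\emph{The additive model.} Let $\eta_l=\alpha_l(x;\theta)+h(x)$ be identifiable, with $\CB=\CH$ and a bounded measurable kernel. Suppose that $\alpha$ is bounded for bounded $\theta$ and is continuously differentiable as a map into $L^2(\nu)$. The densities do not change if $h(x)$ is replaced on $\X_l$ by $\Lambda_xh=h(x)-\int h\,d\nu_l$. With $\norm{g}_0^2=\int(\Lambda_xg)^2d\nu$, Assumptions \ref{A2} and \ref{A3} hold. Moreover, $\tau_0$ is regular exactly when $\Omega$ is nonsingular. Indeed, $V_{\tau_0}(\zeta,g)\ge\zeta^T\Omega\zeta$ and $\norm{g}_0\le C\{V_{\tau_0}^{1/2}(\zeta,g)+\norm{\zeta}\}$. The resulting lower bound persists near $\tau_0$, because the densities are comparable and $D_\theta\alpha$ is continuous.

\emph{The mixture model.} Let $f=\theta^0f_*(x;\theta^1)+(1-\theta^0)(1+h(x))$, where $\int h\,d\nu=0$ and $h\ge-1$. Suppose that the kernel is bounded, that $\theta^0$ lies in a compact subinterval of $(0,1)$, and that $\log f_*$ satisfies the conditions on $\alpha$ above. Take $\Lambda_xh=h(x)$ and $\norm{g}_0=\norm{g}_2$. Since $D_hf_\tau g=(1-\theta^0)g$, the same conclusions hold whenever the model is identifiable.

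\emph{The transformation model.} Here $\Lambda_{x,\theta}$ evaluates $h$ at a transformed point. For example, let $\nu_1=\nu_2$ be the Cauchy law, $\CH=\{h\in W_2^1(\R):\int h\,d\nu_1=0\}$ and $t=e^{\theta^2}(x-\theta^1)$. Then
\[
\eta_1=h(x),\qquad \eta_2=h(t)+\log\{(1+x^2)/(1+t^2)\}
\]
is a two-sample location-scale model. Take $\norm{\cdot}_0$ to be the norm of $L^2(\nu_1)$. Composition with $t$ is bounded on this space, and it and its adjoint are strongly continuous in $\theta$. Also, $h\mapsto(h',xh')$ is bounded from $\CH$ to $L^2(\nu_1;\R^2)$. This gives Assumptions \ref{A2} and \ref{A3}. Finally, $V_\tau(\zeta,g)=\pi_1\Var(g)+\pi_2\Var(g+\zeta^Ts)$, where the variances are under $f_1$ and $s$ consists of the two linearly independent location and scale scores. Hence every point is regular. In this example $\eta$ is in general only once differentiable in $\theta$.

\subsection{The recursive estimator}\label{sec:rec}

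We begin with a pilot estimator, which only needs to be consistent. Choose functions $|b_j|\le1$ with dense span in $L^2(\nu)$, and put $b=(2^{-j}b_j)_{j\ge1}$. Let $\check\tau_I=(\check\theta_I,\check h_I)$ be the first member of a fixed dense sequence in $\N$ at which
\begin{equation}\label{pilot}
\norm{\PP_Ib-P_\tau b}+|I|^{-1/4}\norm{\tau}^2
\end{equation}
is within $|I|^{-1}$ of its infimum.

\begin{lemma}\label{lem2}
Under Assumptions \ref{A1} to \ref{A4}, if the data are drawn under $\tau_n\to\tau_0$ and $|I|\to\infty$, then $\norm{\check\tau_I-\tau_0}=o_p(1)$.
\end{lemma}

The correction is carried out in a \emph{box} of regular points,
\[
U=\Theta_U\times\CB_U=\{\tau\in\N:\norm{\theta-\theta_c}\le\epsilon,\ \norm{h-h_c}\le\epsilon\},
\]
with center $\tau_c\in\N$ and radius $\epsilon$. Let $\Pi_N$ be the orthogonal projection in $\CH$ onto the eigenvectors of the compact form $\norm{\cdot}_0^2$ with eigenvalue at least $N^{-1/4}$. Then $\Pi_N$ tends strongly to the identity, and
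\begin{equation}\label{proj}
\norm{\Pi_Ng}^2\le N^{1/4}\norm{g}_0^2 .
\end{equation}

We define an estimator $\CE_I(\Phi)$ of $\Phi\tau$, for all targets at once, by recursion on $N=|I|$. If $N\le2$ or $\Phi=0$, put $\CE_I(\Phi)=\Phi\tau_c$. Otherwise split each group in $I$ as evenly as possible into three parts. This gives subsamples $I_1,I_2,I_3$ with $N/5\le|I_i|<N$. Then proceed as follows.
\begin{enumerate}
\item \emph{Influence function.} Let $\tilde\theta$ be the projection of $\CE_{I_1}(\Phi_\theta)$ on $\Theta_U$, and let $\bar h$ be the projection of $\check h_{I_1}$ on $\CB_U$. Put
\[
\bar\tau=(\tilde\theta,\bar h),\quad\psi=\psi_{\Phi,\bar\tau},\quad w(x)=1+\frac{\norm{\psi(x)}}{\norm{\psi}_2},\quad
T=\int w(x)\Lambda_{x,\tilde\theta}^*\Lambda_{x,\tilde\theta}\,d\nu(x).
\]
\item \emph{Weighted fit.} Estimate $Th$ by $y=\Pi_N\CE_{I_2}(\Pi_NT)+\CE_{I_2}(T-\Pi_NT)$. Put $\tilde\tau=(\tilde\theta,\tilde h)$, where
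\begin{equation}\label{fit}
\tilde h=\argmin_{g\in\CB_U}\big\{\ip{g,Tg}-2\ip{g,y}+N^{-1/2}\norm{g-\bar h}^2\big\}.
\end{equation}
\item \emph{Correction.} With $\Gamma g=\int\psi\,(D_hf_{\tilde\tau}-D_hf_{\bar\tau})g\,d\nu$, put
\begin{equation}\label{estimator}
\CE_I(\Phi)=\Phi\tilde\tau+(\PP_{I_3}-P_{\tilde\tau})\psi-\{\CE_{I_3}(\Gamma)-\Gamma\tilde h\}.
\end{equation}
\end{enumerate}
Lemma \ref{lem3} shows that the operators passed to the recursive calls are targets. We use versions of $\psi_{\Phi,\tau}(x)$ that are jointly measurable in $(\Phi,\tau,x)$. The choice of version is immaterial, since $\psi$ is evaluated only at observations independent of it.

It remains to choose the box. Theorem \ref{thm1} attaches a box to each regular point. By separability, we can fix a sequence $U_1,U_2,\ldots$ of these boxes, with centers $\tau_{c,i}$ and radii $\epsilon_i$, such that the open balls $B(\tau_{c,i},\epsilon_i/2)$ cover the regular points. This sequence depends only on the model. We use the first box whose ball contains the full-sample pilot, and $U_1$ if there is none. The final estimator $\hat\Phi$ is the average of \eqref{estimator}, for the full sample, over the three cyclic orderings of $I_1,I_2,I_3$.

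By Assumption \ref{A5} and Lemma \ref{lem1}(i), $\bar\CH$ has an orthonormal basis $\phi_j\in\CH$ such that $J(g)=\sum_j\rho_j\ip{g,\phi_j}_0^2$, with $\sum_j(1+\rho_j)^{-1}<\infty$. Define
\[
\norm{g}_\lambda^2=\norm{g}_0^2+\lambda J(g),\qquad
S_\lambda g=\sum_j\frac{\ip{g,\phi_j}_0}{1+\lambda\rho_j}\phi_j,\qquad d(\lambda)=\sum_j\frac1{1+\lambda\rho_j}.
\]
With values in $(\CH,\norm{\cdot}_\lambda)$, the spline smoother $S_\lambda$ is a target, and $\norm{S_\lambda}_*^2=d(\lambda)$. Our estimator is $\hat\tau=(\hat\theta,\hat h)$, where $\hat\theta$ is the projection of $\hat\Phi_\theta$ on $\Theta_U$ and $\hat h$ is the $\norm{\cdot}_\lambda$-projection of $\hat S_\lambda$ on $\CB_U$. Note that $\hat\theta$ does not depend on $\lambda$.

\section{Joint asymptotic theory}\label{sec:theory}

\subsection{Outline of the proof}

We first write the error of \eqref{estimator} as a centered average plus three remainders. Each remainder is bounded in terms of the error of a recursive call, multiplied by a factor that is small when the box is small. Induction then gives a bound of order $N^{-1/2}$ for all targets and all sample sizes. Using this bound once more, together with the consistency of the pilot, shows that the remainders are $o_p(N^{-1/2})$. The choices $\Phi=\Phi_\theta$ and $\Phi=S_\lambda$ yield efficiency and the joint rate.

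\subsection{Linear approximation}

Fix a regular center and an initial box around it on which $V_\tau\ge c\norm{\cdot}_0^2$. In this subsection, $C$ depends only on the model and this initial box. For a smaller concentric box $U$, let $\delta$ be the larger of the diameter of $\CB_U$ and $\sup_{\tau,\tau'\in U}\norm{D_\theta f_\tau-D_\theta f_{\tau'}}_2$. By Lemma \ref{lem1}(ii), $\delta\to0$ as the radius tends to zero.

\begin{lemma}\label{lem3}
Let $\tau=(\theta,h)\in U$, and put $\zeta=\theta-\tilde\theta$, $v=h-\tilde h$ and $\xi=y-Th$. Then
\begin{equation}\label{decomp}
\CE_I(\Phi)-\Phi\tau=(\PP_{I_3}-P_\tau)\psi+R_1+R_2-\{\CE_{I_3}(\Gamma)-\Gamma h\},
\end{equation}
where
\begin{gather}
\norm{R_1}\le C\norm{\Phi}_*\norm{\zeta}\sup_{0\le s\le1}\norm{D_\theta f_{\tilde\theta+s\zeta,h}-D_\theta f_{\bar\tau}}_2,\qquad
\norm{R_2}\le C\norm{\Phi}_*\ip{v,Tv},\label{rem}\\
\ip{v,Tv}+N^{-1/2}\norm{v}^2\le|\ip{\xi,v}|+N^{-1/2}\norm{h-\bar h}\,\norm{v}.\label{vi}
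\end{gather}
Moreover, for every orthogonal projection $\Pi$ in $\CH$,
\begin{equation}\label{hs}
\norm{\Gamma}_*\le C\norm{\Phi}_*\norm{\tilde h-\bar h},\qquad
\norm{\Pi T}_*^2\le C\int w^2\norm{\Pi\Lambda_{x,\tilde\theta}^*}_{\HS}^2\,d\nu\le C .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
r_1=f_{\theta,h}-f_{\tilde\theta,h}-D_\theta f_{\bar\tau}\zeta,\qquad
r_2=f_{\tilde\theta,h}-f_{\tilde\tau}-D_hf_{\tilde\tau}v,\qquad R_i=\int\psi r_i\,d\nu .
\]
Then $f_\tau-f_{\tilde\tau}=A_{\bar\tau}(\zeta,v)+(D_hf_{\tilde\tau}-D_hf_{\bar\tau})v+r_1+r_2$. Integrating against $\psi$ and using \eqref{riesz}, we get
\[
(P_\tau-P_{\tilde\tau})\psi=\Phi(\tau-\tilde\tau)+\Gamma v+R_1+R_2 .
\]
Substitution in \eqref{estimator} gives \eqref{decomp}.

The bound on $R_1$ follows from the Cauchy--Schwarz and mean value inequalities. By Lemma \ref{lem1}(i) and Taylor's formula, $|r_2(x)|\le C\norm{\Lambda_{x,\tilde\theta}v}^2$. Since $\norm{\psi(x)}\le\norm{\psi}_2w(x)$, this gives the bound on $R_2$.

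As $h\in\CB_U$, the first-order condition for \eqref{fit} is $\ip{T\tilde h-y+N^{-1/2}(\tilde h-\bar h),v}\ge0$. Inserting $T\tilde h-y=-Tv-\xi$ and $\tilde h-\bar h=h-\bar h-v$ yields \eqref{vi}.

The operator $\Gamma$ is the operator in \eqref{lip} followed by the Hilbert--Schmidt operator with kernel $\psi$. This gives the first part of \eqref{hs}. Likewise, $\Pi T$ is the map $g\mapsto\Lambda_{\cdot,\tilde\theta}g$ followed by $z\mapsto\int w\,\Pi\Lambda_{x,\tilde\theta}^*z(x)\,d\nu$. The first map is bounded from $\bar\CH$ to $L^2$ by \eqref{bdd}. The squared Hilbert--Schmidt norm of the second is the integral in \eqref{hs}, which is bounded because $\norm{w}_2\le2$.
\end{proof}

\begin{theorem}\label{thm1}
Under Assumptions \ref{A1} to \ref{A4}, every regular point is the center of a box $U$ for which there is a constant $K$ such that
\begin{equation}\label{risk}
\sup_{\tau\in U}\E_\tau\norm{\CE_I(\Phi)-\Phi\tau}^2\le\frac{K^2\norm{\Phi}_*^2}{|I|}
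\end{equation}
for every target $\Phi$ and every subsample $I$.
\end{theorem}

\begin{proof}
Take $\delta\le1$ and use induction on $N=|I|$. For $N\le2$, the error is at most $\norm{\Phi}_*\norm{\tau_c-\tau}_0\le C\norm{\Phi}_*N^{-1/2}$. Now let $N\ge3$, and suppose that \eqref{risk} holds at all smaller sizes. We bound the root mean square of each term of \eqref{decomp}.

The function $\psi$ is determined by $I_1$. By \eqref{var} and \eqref{riesz}, the first term contributes at most $C\norm{\Phi}_*N^{-1/2}$.

Projection on $\Theta_U$ does not increase the distance to $\theta$. Thus the induction hypothesis gives $\E\norm{\zeta}^2\le5pK^2/N$, and $R_1$ contributes at most $C\delta K\norm{\Phi}_*N^{-1/2}$.

Given $I_1$, the targets $\Pi_NT$ and $T-\Pi_NT$ are fixed, and $I_2$ is an independent sample. The induction hypothesis and \eqref{hs} give $\E\norm{\xi}^2\le CK^2/N$. By \eqref{vi},
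\begin{equation}\label{weighted}
\ip{v,Tv}\le\delta\norm{\xi}+\delta^2N^{-1/2}.
\end{equation}
So $R_2$ contributes at most $C(\delta K+1)\norm{\Phi}_*N^{-1/2}$.

Given $I_1$ and $I_2$, the target $\Gamma$ is fixed, with $\norm{\Gamma}_*\le C\delta\norm{\Phi}_*$. The induction hypothesis on $I_3$ shows that the last term contributes at most $C\delta K\norm{\Phi}_*N^{-1/2}$.

In all cases the root mean square error is at most $C_0(1+\delta K)\norm{\Phi}_*N^{-1/2}$, where $C_0$ does not depend on $\delta$, $K$, $N$ or $\Phi$. Choosing $K=2C_0$, and the radius so small that $\delta K\le1$, closes the induction.
\end{proof}

\subsection{Approximation error and main results}

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1} to \ref{A4} hold, and let the data be drawn under any sequence $\tau_n=(\theta_n,h_n)\in\N$ with $\norm{\tau_n-\tau_0}\to0$. Then for every target $\Phi$,
\begin{equation}\label{linear}
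\hat\Phi-\Phi\tau_n=\frac1n\sum_{l=1}^m\sum_{i=1}^{n_l}\psi_{\Phi,\tau_n}(X_{li})+o_p(n^{-1/2}).
\end{equation}
In particular, $\sqrt n(\hat\theta-\theta_n)$ converges in distribution to $N(0,\Omega^{-1})$.
\end{theorem}

\begin{proof}
Choose $i_0$ with $\norm{\tau_0-\tau_{c,i_0}}<\epsilon_{i_0}/2$. By Lemma \ref{lem2}, with probability tending to one the selected index lies in the finite set
\begin{equation}\label{finite}
\{i\le i_0:\norm{\tau_0-\tau_{c,i}}<\epsilon_i\}.
\end{equation}
It therefore suffices to treat one fixed box $U$ from this set. It contains $\tau_n$ for large $n$. We may assume that $\Phi\ne0$. Apply Lemma \ref{lem3} to the full sample with $\tau=\tau_n$, so that $N\sim n$.

By Theorem \ref{thm1}, $\zeta=O_p(N^{-1/2})$. By Lemma \ref{lem2}, $\bar\tau\to\tau_0$ in probability. The continuity of $D_\theta f$ and \eqref{rem} give $R_1=o_p(N^{-1/2})$. Lemma \ref{lem1}(iii) gives $\norm{\psi-\psi_{\Phi,\tau_n}}_2=o_p(1)$. Hence, by \eqref{var}, the first term of \eqref{decomp} is $\PP_{I_3}\psi_{\Phi,\tau_n}+o_p(N^{-1/2})$.

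Next we show that $\ip{\xi,v}=o_p(N^{-1/2})$. Write $\xi=\xi_1+\xi_2$, where
\[
\xi_1=\Pi_N\{\CE_{I_2}(\Pi_NT)-\Pi_NTh_n\},\qquad
\xi_2=\CE_{I_2}(T-\Pi_NT)-(T-\Pi_NT)h_n .
\]
Both are $O_p(N^{-1/2})$. Since $w\ge1$, Lemma \ref{lem1}(i) and \eqref{weighted} give $\norm{v}_0^2\le\ip{v,Tv}=O_p(N^{-1/2})$. By \eqref{proj}, $\norm{\Pi_Nv}=o_p(1)$, and so $\ip{\xi_1,v}=\ip{\xi_1,\Pi_Nv}=o_p(N^{-1/2})$.

For $\xi_2$, let $w_0$ be the weight built from $\psi_{\Phi,\tau_0}$. Then $\norm{w-w_0}_2=o_p(1)$. By Assumption \ref{A2} and dominated convergence,
\[
\int\norm{w\Lambda_{x,\tilde\theta}^*-w_0\Lambda_{x,\theta_0}^*}_{\HS}^2\,d\nu=o_p(1),\qquad
\int w_0^2\norm{(\mathrm{id}-\Pi_N)\Lambda_{x,\theta_0}^*}_{\HS}^2\,d\nu\to0 .
\]
Thus $\norm{T-\Pi_NT}_*=o_p(1)$ by \eqref{hs}. Theorem \ref{thm1}, applied conditionally on $I_1$, gives $\xi_2=o_p(N^{-1/2})$. As $v$ is bounded, the claim follows.

Now \eqref{vi} yields $N^{1/2}\ip{v,Tv}+\norm{v}^2=o_p(1)$. Therefore $R_2=o_p(N^{-1/2})$. Also $\norm{\tilde h-\bar h}=o_p(1)$, so $\norm{\Gamma}_*=o_p(1)$. Theorem \ref{thm1}, applied conditionally on $I_1$ and $I_2$, shows that the last term of \eqref{decomp} is $o_p(N^{-1/2})$. We have proved that
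\[
\CE_I(\Phi)-\Phi\tau_n=\PP_{I_3}\psi_{\Phi,\tau_n}+o_p(n^{-1/2}).
\]
Averaging over the three orderings gives each observation the weight $\{1+o(1)\}/n$, uniformly. Since $\psi_{\Phi,\tau_n}$ has mean zero in every group, \eqref{linear} follows.

Finally, $\psi_{\Phi_\theta,\tau_n}$ converges in $L^2(\nu)$, and $f_{\tau_n}$ converges boundedly in measure. Hence the Lindeberg condition holds and the covariances tend to $\Omega^{-1}$. The point $\theta_0$ is interior to $\Theta_U$, so $\hat\theta=\hat\Phi_\theta$ with probability tending to one.
\end{proof}

Let $\SKL(\tau_0,\hat\tau)$ be the sum over the groups of the symmetrized Kullback--Leibler distances between the true and fitted densities.

\begin{theorem}\label{thm3}
Under Assumptions \ref{A1} to \ref{A5}, for every deterministic sequence $\lambda=\lambda_n>0$,
\[
V_{\tau_0}(\hat\tau-\tau_0)+\lambda J(\hat h-h_0)+\SKL(\tau_0,\hat\tau)=O_p\Big(\frac{1+d(\lambda)}n+B(\lambda)\Big),
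\]
where $B(\lambda)=\sum_j(\lambda\rho_j)^2(1+\lambda\rho_j)^{-1}\ip{h_0,\phi_j}_0^2\le\lambda J(h_0)$.
\end{theorem}

\begin{proof}
Again it suffices to treat a fixed box from \eqref{finite}. We have $\norm{S_\lambda h_0-h_0}_\lambda^2=B(\lambda)$. The bound \eqref{risk} is preserved by averaging, and the final projections do not increase the error. Hence
\[
\E\big\{\norm{\hat\theta-\theta_0}^2+\norm{\hat h-h_0}_\lambda^2\big\}\le C\{p+d(\lambda)\}/n+2B(\lambda).
\]
On the convex set $U$, the densities are bounded away from zero and the operators $A_\tau$ are uniformly bounded. Therefore $\SKL(\tau_0,\hat\tau)\le C\norm{f_{\hat\tau}-f_{\tau_0}}_2^2\le C\norm{\hat\tau-\tau_0}_0^2$. Also $V_{\tau_0}\le C\norm{\cdot}_0^2$.
\end{proof}

If $\rho_j\ge cj^r$ for large $j$, with $r>1$, then $d(\lambda)=O(\lambda^{-1/r})$ for $\lambda\le1$, and we recover \eqref{old}. The choice $\lambda\sim n^{-r/(r+1)}$ gives the usual optimal rate $n^{-r/(r+1)}$ for the density, while $\hat\theta$ is efficient. With no spectral assumption, dominated convergence gives $d(\lambda)=o(1/\lambda)$ and $B(\lambda)=o(\lambda)$. The squared error is then $o_p(n^{-1/2})$ at $\lambda=n^{-1/2}$. In either case, the covariance of $\psi_{\Phi_\theta,\tau}$ at the pilot estimates $\Omega^{-1}$ consistently, which yields confidence regions for $\theta$.

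For the additive model we obtain an exact criterion.

\begin{cor}\label{cor1}
In the additive model of Section \ref{sec:ex}, let $\theta_0$ be interior to the closed convex set $\Theta$. An estimator $\theta_n^\dagger$ with $\theta_n^\dagger-\theta_n=O_p(n^{-1/2})$ along every sequence $\tau_n\to\tau_0$ exists if and only if $\Omega$ is nonsingular. In that case $\hat\theta$ is efficient.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm2}. If $\Omega$ is singular, choose $u_i=(\zeta,g_i)$ with $\norm{\zeta}=1$ and $V_{\tau_0}(u_i)\le i^{-4}$, and put $\tau_n=\tau_0+in^{-1/2}u_i$. For fixed $i$, the squared Hellinger distance between the laws of the data under $\tau_n$ and $\tau_0$ is at most $Cn\norm{f_{\tau_n}-f_{\tau_0}}_2^2\le Ci^{-2}+o(1)$. Let $i=i_n\to\infty$ slowly. Then this distance tends to zero and $\tau_n\to\tau_0$, but $\sqrt n\norm{\theta_n-\theta_0}\to\infty$. No estimator is $\sqrt n$-consistent under both $\tau_n$ and $\tau_0$.
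\end{proof}

\begin{remark}
Each call of the recursion makes four calls on a third of the data, so there are $O(n^{\log_34})$ calls in all. They involve quadratic problems in Hilbert space, and the radii of the boxes depend on constants of the model. We have not studied numerical implementation. Our assumptions also exclude models with locally unbounded density ratios.
\end{remark}

\section{Sharpness}\label{sec:sharp}

\subsection{The penalized likelihood estimator}

Let $m=1$ and $\N=\Q$. Consider the linear additive model $\eta=\theta^Ta(x)+h(x)$, with bounded $a$ and a bounded kernel. Let $(\hat\theta^{\PL}_\lambda,\hat h^{\PL}_\lambda)$ minimize
\[
-\frac1n\sum_{i=1}^n\eta(X_i;\theta,h)+\log\int e^{\eta(\theta,h)}d\nu+\frac\lambda2J(h).
\]
This strictly convex criterion has a minimizer for every $\lambda>0$ whenever the maximum likelihood estimator exists in the finite-dimensional null space of the penalty (Gu 2013, Theorem 2.9). That event has probability tending to one.

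\begin{theorem}\label{thm4}
Consider linear additive models that satisfy Assumptions \ref{A1} to \ref{A5}, with $\rho_j\sim j^r$ for large $j$ and $r>1$.
\begin{enumerate}
\item[(i)] If $\lambda\to0$ and $\lambda\ge cn^{-2r/(2r+1)}$, then \eqref{old} holds and $\norm{\hat\theta_\lambda^{\PL}-\theta_0}=O_p(\lambda^{1/2})$. In particular, the rate $n^{-r/(2r+1)}$ is attained.
\item[(ii)] For every $r>1$ and $\kappa>r/(2r+1)$, there are such a model and a parameter $\tau_0$ under which
\[
\Pr\Big\{\inf_{\lambda>0}\norm{\hat\theta^{\PL}_\lambda-\theta_0}\ge n^{-\kappa}\Big\}\to1 .
\]
\end{enumerate}
\end{theorem}

Part (i) needs no assumption on the location of the estimator. In part (ii) we may take $\kappa<1/2$. Penalized likelihood then fails to be $\sqrt n$-consistent under every rule for choosing $\lambda$, while $\hat\theta$ is efficient in the same model.

\subsection{Models without pointwise structure}

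\begin{theorem}\label{thm5}
For every $r>1$, there is a model with $m=p=1$ on a ball $\N$ about $0\in\Q$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\eta$ is infinitely Fr\'echet differentiable. At each interior point of $\N$, the conditions that Assumptions 1 to 8 of SYLW place on the model hold with exponent $r$. So do Assumptions \ref{A1} to \ref{A5} above, except for the bound on $D_{hh}^2\eta$ in \eqref{pointwise}.
\item[(ii)] For every neighborhood $U$ of $0$, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\theta_n^\dagger}\ \sup_{\tau\in U}\ \Pr\nolimits_\tau\big\{|\theta_n^\dagger-\theta|\ge cn^{-r/(2r+2)}\big\}\ge\tfrac12,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{theorem}

Thus smoothness of $\eta$ and positive information do not by themselves allow any improvement of the rate for $\theta$ in SYLW. Apart from their numbered assumptions, SYLW take the criterion to be convex, so that the estimator is its unique stationary point. In our example the criterion is strictly convex after a smooth change of the coordinate $\theta$, and so it has the same uniqueness property.

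\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem1}}

At the regular point $\tau_0$ we have $c\norm{g}_0^2\le V_{\tau_0}(0,g)\le C\int\norm{\Lambda_{x,\theta_0}g}^2d\nu$. Summing over an orthonormal basis of $\CH$ and using \eqref{bdd} shows that the inclusion is Hilbert--Schmidt. The enlarged operators therefore still satisfy Assumption \ref{A2}.

On bounded sets, $f_\tau$ is bounded above and below. Write $s_g=D_h\eta\,g-\mu_\tau D_h\eta\,g$. Differentiation under the integral gives
\[
D_hf_\tau g=f_\tau s_g,\qquad
D^2_{hh}f_\tau gg'=f_\tau\,(\mathrm{id}-\mu_\tau)\big(s_gs_{g'}+D^2_{hh}\eta\,gg'\big).
\]
The means appearing here are bounded by $C\norm{g}_0$ and $C\norm{g}_0\norm{g'}_0$, respectively. Since $\norm{g}_0\le\norm{\Lambda_{x,\theta}g}$, part (i) follows. Integrating the second derivative along a segment gives \eqref{lip}, and also the same inequality for $\eta$.

Because $\eta$ is bounded, dominated convergence justifies the chain rule in $L^2(\nu)$ for $\theta\mapsto e^{\eta}$. Hence $A_\tau=C_\tau D\eta(\tau)$, where $C_\tau s=f_\tau(s-\mu_\tau s)$ is self-adjoint. The function $f_\tau$ depends continuously on $\tau$ in measure, so $C_\tau$ and multiplication by $f_\tau^{-1}$ are locally bounded and strongly continuous. This proves (ii). Together with Assumption \ref{A3} and \eqref{lip} for $\eta$, it also shows that $A_\tau$ and $A_\tau^*$ are strongly continuous in $\tau$.

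We have $\ip{u,\CI_\tau u}_0=V_\tau(u)$. Thus $\CI_\tau^{-1}$ is uniformly bounded near a regular point, and it is strongly continuous there by the resolvent identity. The operator $f_\tau^{-1}A_\tau\CI_\tau^{-1}\Phi^*$ is a bounded, strongly continuous family applied to a fixed Hilbert--Schmidt operator. It is therefore continuous in the Hilbert--Schmidt norm, and its norm is at most $C\norm{\Phi}_*$. Its range consists of functions with $\mu_\tau s=0$, and its adjoint composed with $A_\tau$ is $\Phi$. This proves the continuity of $\psi_{\Phi,\tau}$ and \eqref{riesz}. The covariance of $\psi_{\Phi,\tau}$ is $\Phi\CI_\tau^{-1}\Phi^*$. For $\Phi=\Phi_\theta$ and $\tau=\tau_0$, it is the inverse of the Schur complement $\Omega$. \qed

\subsection*{Proof of Lemma \ref{lem2}}

We use the standard argument for nonlinear Tikhonov regularization (Engl, Kunisch and Neubauer 1989). By \eqref{var}, $\norm{\PP_Ib-P_{\tau_n}b}=O_p(|I|^{-1/2})$. Comparing \eqref{pilot} at $\check\tau_I$ and at $\tau_n$ gives
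\[
\norm{\check\tau_I}^2\le\norm{\tau_0}^2+o_p(1),\qquad\norm{P_{\check\tau_I}b-P_{\tau_0}b}=o_p(1).
\]
So it suffices to show that $\sigma_i\to\tau_0$ for any sequence $\sigma_i\in\N$ with $\limsup\norm{\sigma_i}\le\norm{\tau_0}$ and $P_{\sigma_i}b\to P_{\tau_0}b$. Let $\sigma$ be the weak limit of a subsequence. It lies in $\N$, which is closed and convex. By Lemma \ref{lem1}(i), the subsequence converges to $\sigma$ in $\norm{\cdot}_0$. By Lemma \ref{lem1}(ii), the densities converge in $L^2(\nu)$. Hence $P_\sigma b=P_{\tau_0}b$, and $\sigma=\tau_0$ by Assumption \ref{A1}. Thus $\sigma_i\to\tau_0$ weakly, and the bound on the norms makes the convergence strong. \qed

\subsection*{Proof of Theorem \ref{thm4}}

Write $P_0=P_{\tau_0}$ and $V=V_{\tau_0}$. Let $\PP_n$ be the empirical measure, and put $G(z)=e^z-1-z\ge0$.

\medskip\noindent\emph{Part (i).} For $u=(\zeta,g)$, let $u(x)$ be $\zeta^Ta(x)+g(x)$ centered under $P_0$, and put $J(u)=J(g)$. Then $V(u)=P_0u^2\sim\norm{u}_0^2$ and $\sup_xu(x)^2\le C\{V(u)+J(u)\}$. Give $\Q$ the inner product $V+\lambda J$, and let $k_x$ represent the functional $u\mapsto u(x)$. For $\lambda\le1$,
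\[
|k_x(x')|\le C/\lambda,\qquad P_0k_x^2\le k_x(x),\qquad\int k_x(x)\,dP_0\le C\{p+d(\lambda)\}\le C\lambda^{-1/r}.
\]
The last bound holds because the integral is the trace of $V$ with respect to $V+\lambda J$.

Let $Z=n^{-1}\sum_ik_{X_i}$, which represents $u\mapsto\PP_nu$. Then $\E\{V(Z)+\lambda J(Z)\}\le Cn^{-1}\lambda^{-1/r}$. Each Euclidean coordinate of $Z$ equals $\PP_nu$, where $u$ represents that coordinate and $V(u)\le C$. It is therefore $O_p(n^{-1/2})$. Write the estimation error as $Z+v$. It remains to prove that $V(v)+\lambda J(v)=O_p(\lambda)$.

The variable $Z(x)=\PP_nk_x$ is an average of centered iid terms, and $n\lambda\ge cn^{1/(2r+1)}$. The fourth moment formula gives
\[
\E P_0Z^4\le\frac C{n^2\lambda}\int k_x(x)\,dP_0\le Cn^{-2}\lambda^{-1-1/r}\le C\lambda .
\]
Bernstein's inequality gives $\Pr\{|Z(x)|>t\}\le2e^{-cn\lambda t}$ for $t\ge1$. Hence $\E P_0[e^{2|Z|}1_{\{|Z|>1\}}]=o(\lambda)$. It follows that $P_0G(Z)^2=O_p(\lambda)$ and $P_0(|Z|>1)=o_p(\lambda)$.

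Put $s=v-\log P_0e^{Z+v}$. The score equation in the direction $v$ is
\[
P_0[(e^{Z+s}-1-Z)v]+\lambda J(v)+\lambda J(h_0,v)=0 .
\]
The factor in parentheses has mean zero, so in the first term $v$ may be replaced by $s$. This gives
\[
P_0[e^Z(e^s-1)s]+\lambda J(v)=-P_0[G(Z)s]-\lambda J(h_0,v).
\]
Define $\alpha,\beta\ge0$ by $\lambda\alpha^2=P_0s^2$ and $\beta^2=J(v)$. As $P_0s^2=V(v)+(P_0s)^2$, we have $M=\sup|s|\le C(\lambda^{1/2}\alpha+\beta)$. The inequality $(e^s-1)s\ge s^2/(1+|s|)$ shows that the first term on the left is at least $\lambda\alpha^2/\{e(1+M)\}-MP_0(|Z|>1)$. By the Cauchy--Schwarz inequality,
\[
\frac{\alpha^2}{1+M}+\beta^2\le W(\alpha+\beta)\qquad\text{with }W=O_p(1).
\]
If $\alpha\le\beta$, then $\beta\le2W$. Otherwise $\beta^2\le2W\alpha$ and $\alpha\le2W\{1+C\lambda^{1/2}\alpha+C(2W\alpha)^{1/2}\}$. Since $\lambda^{1/2}W=o_p(1)$, both cases give $\alpha+\beta=O_p(1)$.

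\medskip\noindent\emph{Part (ii).} Choose $0<\gamma<\min\{1/8,(r-1)/2\}$ with $(r+4\gamma)/(2r+1)<\kappa$. For $k=1,2,4,\ldots$ and $j$ in the block $k\le j<2k$, put
\[
\alpha_j=c_0k^{-r},\qquad\beta_j=c_0k^{-1-2\gamma},\qquad\sigma_j=(\alpha_j/\beta_j)^{1/2}\le1,\qquad h_{0j}=k^{-1/2-\gamma},
\]
where $c_0$ makes $\sum_j(\alpha_j+\beta_j)=1/4$. Let $P_0$ give masses $\alpha_j$ and $\beta_j$ to points $x_j$ and $x_j'$, $j\ge1$, and mass $1/4$ to each of three further points $x_0'$, $o$ and $o'$. Put $e_j=1_{\{x_j\}}-\sigma_j1_{\{x_j'\}}$ and $E=\{x_0',x_1',\ldots\}$. The model is
\[
\eta=\theta^11_E+\theta^21_{\{o\}}+h,\qquad h=\sum_jh_je_j,\qquad \norm{h}^2=J(h)=\sum_jh_j^2 .
\]
Take $\theta_0=0$, $h_0=\sum_jh_{0j}e_j\in\CH$ and $d\nu\propto e^{-h_0}dP_0$. The kernel is bounded. Since $\eta$ takes the values $\theta^1,\theta^2,0$ at $x_0',o,o'$, we have $V(\zeta,g)\sim\norm{\zeta}^2+\sum_j\alpha_jg_j^2$. Thus the assumptions hold, with $\rho_j\sim j^r$.

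Fix $\lambda$ and let $(\theta,h)$ be the minimizer. Put $\Delta_j=h_j-h_{0j}$, and write the fitted law as $d\hat P=\exp\{\eta(\theta,h)-h_0-z\}\,dP_0$ with a constant $z$. None of the constants or $O_p$ terms below depends on $\lambda$. The score equation $\hat P\{o\}=\PP_n\{o\}$ gives $z=\theta^2+O_p(n^{-1/2})$. Hence
\[
t:=|\theta^1|+|z|\le2\norm{\theta}+O_p(n^{-1/2}).
\]
Let $u_j=\Delta_j-z$, $y_j=\exp(\theta^1-z-\sigma_j\Delta_j)-1$ and $\xi_j=(\PP_n-P_0)e_j$. The score equation for $h_j$ is
\begin{equation}\label{cell}
\alpha_j(e^{u_j}-1)-\sigma_j\beta_jy_j+\lambda(h_{0j}+\Delta_j)=\xi_j .
\end{equation}
Multiply by $\sigma_j$, and use $e^{u_j}-1=\Delta_j-z+G(u_j)$ and $\sigma_j\Delta_j\ge-t-y_j$. This yields
\[
(2\alpha_j+\lambda)(y_j+t)\ge\sigma_j\{\alpha_jG(u_j)+\lambda h_{0j}-\xi_j\}.
\]
Now multiply by $\beta_j/(2\alpha_j+\lambda)$ and sum over $j$. The score equation $\hat P(E)=\PP_n(E)$ gives $\sum_j\beta_jy_j\le t/4+O_p(n^{-1/2})$. The coefficient of $\xi_j$ is constant on each block and is at most $(\beta_k/\alpha_k)^{1/2}$. Since $\E|\sum_{k\le j<2k}\xi_j|\le(2k\alpha_k/n)^{1/2}$, the noise terms are bounded by a variable that is free of $\lambda$ and has mean at most $Cn^{-1/2}\sum_kk^{-\gamma}$. This sum over dyadic $k$ is finite. Therefore
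\begin{equation}\label{twobias}
\frac t2+O_p(n^{-1/2})\ge\sum_j\frac{(\alpha_j\beta_j)^{1/2}}{2\alpha_j+\lambda}\{\alpha_jG(u_j)+\lambda h_{0j}\}.
\end{equation}

All terms on the right are nonnegative. We keep one block, with $k\sim n^{2/(2r+1)}$. Then $n\alpha_k\sim k^{1/2}$ and $n^{-1/2}\sim k^{-r/2-1/4}$. If $\lambda\ge\alpha_k$, the terms containing $h_{0j}$ contribute at least $ck^{-r/2-2\gamma}$.

Suppose instead that $\lambda<\alpha_k$ and $t\le k^{-r/2}$. If $j$ is in the block and $|u_j|\le1$, then \eqref{cell} gives
\[
|\xi_j|/\alpha_k\le C(|u_j|+t/\sigma_k+h_{0j})\le C(|u_j|+k^{-1/2}).
\]
So, for large $n$, $|\xi_j|\ge(\alpha_k/n)^{1/2}$ implies $|u_j|\ge ck^{-1/4}$, and hence $G(u_j)\ge ck^{-1/2}$. The variables $(n/\alpha_k)^{1/2}\xi_j$ in the block are exchangeable. Because $n\alpha_k\to\infty$ and $(P_0e_j)^2=o(\alpha_k)$, any two of them converge in law to independent $N(0,2)$ variables. By Chebyshev's inequality, with probability tending to one at least $k/3$ of them exceed $1$ in absolute value. On this event, which does not depend on $\lambda$, the block contributes at least $ck^{-r/2-\gamma}$ to \eqref{twobias}.

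Since $2\gamma<1/4$, with probability tending to one we have $t\ge ck^{-r/2-2\gamma}$ for every $\lambda$. Thus $\norm{\theta}\ge cn^{-(r+4\gamma)/(2r+1)}\ge n^{-\kappa}$ for every $\lambda$ and large $n$. \qed

\subsection*{Proof of Theorem \ref{thm5}}

The construction places signed bumps on an exponentially large packing. This device is used for smooth functionals in Gaussian noise by Nemirovski (2000).

Let $\nu$ be Lebesgue measure on $[0,1]$, and put $e_j(x)=\sqrt2\cos(\pi jx)$. Let $\CH$ consist of the functions $h=\sum_{j\ge2}h_jj^{-r/2}e_j$ with $\norm{h}^2=J(h)=\sum_jh_j^2<\infty$, and take $\norm{\cdot}_0=\norm{\cdot}_2$. The kernel is bounded since $r>1$. For $k=2,4,8,\ldots$, write $h^{(k)}=(h_j)_{k\le j<2k}\in\R^k$.

By Hoeffding's inequality, a Hamming ball of radius $k/4$ contains at most a fraction $e^{-k/8}$ of the cube. A greedy choice therefore gives a set $W_k\subset\{\pm k^{-1/2}\}^k$ of at least $e^{k/8}$ points, at mutual Euclidean distance at least $1$. For $i\ge1$ and $\omega\in W_k$, let $h_{i,\omega}$ have block $k$ equal to $2^{-i}\omega$ and all other blocks zero. Let $q_{i,\omega}$ be the density proportional to $\exp(h_{i,\omega})$. The functions $h_{i,\omega}$ are uniformly bounded, have integral zero, and satisfy $\norm{h_{i,\omega}}_2^2\le k^{-r}$. Hence $\int q_{i,\omega}^2\le1+C_0k^{-r}$ for a constant $C_0$.

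Put $N_k=\lfloor k^{r+1}/(16C_0)\rfloor$. For independent uniform signs $s_{i,\omega}$,
\[
\E\int\Big(\frac1{|W_k|}\sum_{\omega\in W_k}s_{i,\omega}\,q_{i,\omega}^{\otimes N_k}\Big)^2\le e^{-k/8}(1+C_0k^{-r})^{N_k}\le e^{-k/16}.
\]
For each $(i,k)$ we can therefore fix signs such that
\begin{equation}\label{signs}
\int\Big|\frac1{|W_k|}\sum_{\omega\in W_k}s_{i,\omega}\,q_{i,\omega}^{\otimes n}\Big|\le e^{-k/32}
\end{equation}
for $n=N_k$. Integrating out coordinates gives \eqref{signs} for all $n\le N_k$.

Let $\chi$ be a smooth function with $\chi(0)=1$ and $\chi(t)=0$ for $t\ge1/16$. Define
\[
F_k(y)=\sum_{i\ge1}2^{-i^2}\sum_{\omega\in W_k}s_{i,\omega}\,\chi(\norm{2^iy-\omega}^2),\qquad F(h)=\sum_kk^{-r/2}F_k(h^{(k)}).
\]
The model is
\[
\eta(x;\theta,h)=\{\theta+F(h)\}e_1(x)+h(x).
\]

\medskip\noindent\emph{Part (i).} The bumps in $F_k$ have disjoint supports. The derivative of order $j$ of the $i$th term has operator norm at most $C_j2^{ij-i^2}$, independently of $k$. Hence $F$ is infinitely differentiable on $\CH$, with bounded derivatives of each order. Since $\nabla F_k(0)=0$, we have $\norm{\nabla F_k(y)}\le C\norm{y}$, and so
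\begin{equation}\label{dF}
|DF(h)g|\le C\sum_k\norm{h^{(k)}}\,k^{-r/2}\norm{g^{(k)}}\le C\norm{h}\,\norm{g}_2 .
\end{equation}

In the notation of SYLW, take $L_\theta\zeta=\zeta e_1$ and $L_hg=g$, and write $L(\zeta,g)=\zeta e_1+g$. The two ranges are orthogonal in $L^2(\nu)$. On a small ball $\N$, all densities are uniformly close to $1$. This gives their conditions on the penalty, on positive information, on the equivalence of variances and on the eigenvalues (their Assumptions 1, 2, 6, 7 and 8). By \eqref{dF}, $\norm{D\eta(\tau)u-Lu}_2\le C\norm{h}\norm{Lu}_2$. So their Assumptions 4 and 5 hold on a small ball, with $C_1,C_2$ near $1$ and $C_d$ near $0$.

The map $\eta$ is one-to-one, and the range of $D\eta(\tau)$ is $\R e_1+\CH$. A root $\tau$ of the expected score therefore satisfies $(P_\tau-P_{\tau_0})\{\eta(\tau)-\eta(\tau_0)\}=0$. This says that $\SKL(\tau_0,\tau)=0$, so $\tau=\tau_0$, and their Assumption 3 holds. The same facts give our assumptions, apart from the bound on the second derivative, with $\Lambda_xg=(g(x),g)\in\R\times\bar\CH$.

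\medskip\noindent\emph{Part (ii).} Fix $i$ so large that $U$ contains all the points $\tau_\omega=(-F(h_{i,\omega}),h_{i,\omega})$. Under $\tau_\omega$ the density is $q_{i,\omega}$, and the Euclidean parameter is $-2^{-i^2}k^{-r/2}s_{i,\omega}$. Given $n$, take the smallest dyadic $k$ with $N_k\ge n$, so that $k\sim n^{1/(r+1)}$. For any estimator $\theta_n^\dagger$, let $\hat s=1$ if $\theta_n^\dagger\le0$ and $\hat s=-1$ otherwise. By \eqref{signs},
\[
\frac1{|W_k|}\sum_{\omega\in W_k}\Pr\nolimits_{\tau_\omega}\{\hat s\ne s_{i,\omega}\}
=\frac12-\frac1{2|W_k|}\sum_{\omega\in W_k}s_{i,\omega}\E_{\tau_\omega}\hat s\ge\frac{1-e^{-k/32}}2 .
\]
When $\hat s\ne s_{i,\omega}$, the estimation error is at least $2^{-i^2}k^{-r/2}\ge cn^{-r/(2r+2)}$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.
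\item Cheng, G. and Shang, Z. (2015). Joint asymptotics for semi-nonparametric regression models with partially linear structure. \emph{Ann. Statist.} 43, 1351--1390.
\item Efron, B. and Tibshirani, R. (1996). Using specially designed exponential families for density estimation. \emph{Ann. Statist.} 24, 2431--2461.
\item Engl, H. W., Kunisch, K. and Neubauer, A. (1989). Convergence rates for Tikhonov regularisation of non-linear ill-posed problems. \emph{Inverse Problems} 5, 523--540.
\item Gu, C. (2013). \emph{Smoothing Spline ANOVA Models}, 2nd ed. Springer.
\item Gu, C. and Qiu, C. (1993). Smoothing spline density estimation: theory. \emph{Ann. Statist.} 21, 217--234.
\item Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
\item Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49, 3206--3227.
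\item Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
\item Luedtke, A. and Chung, I. (2024). One-step estimation of differentiable Hilbert-valued parameters. \emph{Ann. Statist.} 52, 1534--1563.
\item Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. \emph{Ann. Statist.} 25, 1014--1035.
\item Mou, W., Wainwright, M. J. and Bartlett, P. L. (2022). Off-policy estimation of linear functionals: non-asymptotic theory for semi-parametric efficiency. arXiv:2209.13075.
\item Nemirovski, A. (2000). Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Mathematics 1738. Springer.
\item Olkin, I. and Spiegelman, C. H. (1987). A semiparametric approach to density estimation. \emph{J. Amer. Statist. Assoc.} 82, 858--865.
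\item Potgieter, C. J. and Lombard, F. (2012). Nonparametric estimation of location and scale parameters. \emph{Comput. Statist. Data Anal.} 56, 4327--4337.
\item Rice, J. (1986). Convergence rates for partially splined models. \emph{Statist. Probab. Lett.} 4, 203--208.
\item Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18, 925--938.
\item Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. \emph{Ann. Statist.} 14, 1139--1151.
\item Shen, X. (1997). On methods of sieves and penalization. \emph{Ann. Statist.} 25, 2555--2591.
\item Shi, J., Yu, J., Liu, A. and Wang, Y. (2019). Smoothing spline semiparametric density models. arXiv:1901.03269. Journal version: Yu, Shi, Liu and Wang (2022), \emph{J. Amer. Statist. Assoc.} 117, 237--250.
\item Yang, Y. (2009). Penalized semiparametric density estimation. \emph{Statist. Comput.} 19, 355--366.
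\end{list}

\end{document}
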